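# The typical number of metastable states in the generalized random orthogonal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quenched and annealed entropies of metastable states of the generalized random orthogonal model are equal, for every fraction $\alpha\in(0,1)$ of positive eigenvalues. Their common value is found in closed parametric form, shown to increase with $\alpha$, and expanded as $\alpha\to0$. The equality also holds at fixed energy in an interval around the typical energy. For small $\alpha$ it fails at some higher energies, where the average number of metastable states is exponentially large but a typical sample has none.

## 1. Introduction

Counts of metastable states in mean field spin glasses are usually annealed: one computes the average number and hopes that it describes a typical sample. This has been done for the Sherrington–Kirkpatrick (SK) model [2], for the Hopfield and projection rule networks [3, 4], and for the random orthogonal model (ROM) [5–7]. Cherrier, Dean and Lefèvre [1] treated the generalized ROM, whose couplings have eigenvalues $+1$ and $-1$ in proportions $\alpha$ and $1-\alpha$. They wrote the annealed entropy as a saddle point in four variables, and their enumerations of up to 30 spins suggested that it is also the quenched entropy. They left open its behavior as $\alpha\to0$. They also expected the two entropies to agree at all energies above some threshold lying below the typical energy.

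The rigorous counts known to us concern independent couplings. Annealed entropies of Gaussian models are obtained in [8, 9]. Second moment arguments for the SK model and random graphs are given in [10, 11], with the overlap inequality checked by computer. Here we determine the quenched entropy of the generalized ROM for all $\alpha$. The main new step is an inequality for the mutual information between the local fields of two states.

Let $P$ be the orthogonal projection on a uniformly random subspace of $\mathbb R^N$ of dimension $M$, where $M/N\to\alpha\in(0,1)$. The Hamiltonian is
$$H(\sigma)=-\tfrac12\sum_{ij}J_{ij}\sigma_i\sigma_j,\qquad J=2P-1,\qquad \sigma\in\{\pm1\}^N .$$
The energy per spin is $E=\frac12-x(\sigma)$, where $x(\sigma)=|P\sigma|^2/N$. Put $y=(P-\alpha)\sigma$ and $h_i=\sigma_iy_i$. A state is metastable if no single flip lowers its energy, that is, if
$$h_i\ge P_{ii}-\alpha\quad\text{for all }i. \tag{1}$$
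Let $N_{MS}$ be the number of such states, and $N_{MS}(x,\eta)$ the number with $|x(\sigma)-x|<\eta$. An overline denotes the disorder average.

In Section 2 we show that $N^{-1}\ln\overline{N_{MS}}$ converges to an explicit $S^*(\alpha)>0$. Our main result, proved in Sections 3 and 4, is that **for every $\alpha\in(0,1)$ and $\epsilon>0$ there is $c>0$ such that, for large $N$,**
$$\mathrm{Prob}\left(\left|N^{-1}\ln N_{MS}-S^*(\alpha)\right|>\epsilon\right)\le e^{-cN}. \tag{2}$$
In particular $N^{-1}\overline{\ln N_{MS}}\to S^*(\alpha)$. Section 4 also contains the results at fixed energy.

We shall use concentration of Haar measure [14]. If $F$ is 1-Lipschitz on $SO(N)$ for the Hilbert–Schmidt norm, then
$$\mathrm{Prob}(|F-\overline F|\ge s)\le2e^{-cNs^2}. \tag{3}$$
The projection $P=\mathcal O^TP_0\mathcal O$, with $P_0$ fixed, is a 2-Lipschitz function of $\mathcal O$. Throughout, $\mathrm{Ent}$ is differential entropy and $\langle\cdot\rangle$ is an average over a single-site law. Terms $o(1)$ vanish when $N\to\infty$ and the neighborhoods in use are then shrunk.

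## 2. Average Number of Metastable States

For $\alpha\le x<1$ define
$$a=x-\alpha,\qquad v=x(1-x),\qquad \kappa=\frac a{\sqrt v},\qquad K=\alpha\ln\frac\alpha x+(1-\alpha)\ln\frac{1-\alpha}{1-x}.$$
For fixed $\sigma$, the variable $x(\sigma)$ has the law $\mathrm{Beta}(\frac M2,\frac{N-M}2)$, whose large deviation rate is $K/2$. Given $x(\sigma)=x$, rotational invariance gives
$$h_i=a+\sqrt v\,w_i, \tag{4}$$
where $w$ is uniform on $\{\sum w_i=0,\ |w|^2=N\}$ and independent of $x$. We realize $w$ by centering and normalizing a standard Gaussian vector $g$. It is then independent of the sample mean and variance of $g$.

*Truncated Gaussians.* Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For real $t$ set
$$m=\frac{\varphi(t)}{\Phi(t)},\qquad b=t+m,\qquad u=mb .$$
The density proportional to $e^{-h^2/2+th}$ on $h\ge0$ has mean $b$ and variance $1-u$. Its ratio of mean to standard deviation, and its entropy minus that of a Gaussian of equal variance, are
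$$\kappa(t)=\frac b{\sqrt{1-u}},\qquad f=\ln\Phi(t)-\frac{tm}2-\frac12\ln(1-u). \tag{5}$$
Each rescaling of this law uniquely maximizes entropy on $[0,\infty)$ for its mean and variance. Hence $\kappa(t)$ is injective. It tends to infinity with $t$, so it is increasing, and we regard $f\le 0$ as a function of $\kappa$.

The moments $\mu_j$ satisfy
$$\mu_{j+2}=t\mu_{j+1}+(j+1)\mu_j,\qquad \mu_{j+1}\le(j+1)\,b\,\mu_j . \tag{6}$$
The first relation is an integration by parts. For the second, write $\mu_{j+1}=(j+1)\langle h^jR(h)\rangle$, where $R$ is the tail probability divided by the density. Since $R$ decreases and has mean $b$, Chebyshev's association inequality applies. The case $j=1$ gives $\kappa\ge1$, so $du/dt=m(1-u)(1-\kappa^2)\le0$.

Let $\Delta=\frac12\ln(1+\kappa^2)-\ln2-f$, which vanishes at $t=0$. Differentiation gives
$$\frac{d\ln\kappa}{dt}=\frac{2-u(1+\kappa^2)}{2b},\qquad df=u\,d\ln\kappa,\qquad \frac{d\Delta}{dt}=t\Big(\frac1{1+\kappa^2}-\frac u2\Big). \tag{7}$$
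Thus $f$ increases, and $\Delta$ increases for $t\ge0$.

We now show that, whenever $a/\sqrt v$ is in the range of $\kappa(t)$, the annealed entropy at fixed $x$ is
$$S(\alpha,x)=\ln2+f(\kappa)-\tfrac12K=\tfrac12\left[\ln(1+\kappa^2)-K\right]-\Delta . \tag{8}$$

*Upper bound.* The Euclidean norm of $(P_{ii}-M/N)_i$ has mean at most 1. By (3) it is $O(N^{1/4})$ outside an event of probability $e^{-cN^{3/2}}$, which is negligible even after multiplication by $2^N$. By (1) we may therefore count the states whose negative part $h_-$ satisfies $|h_-|^2=o(N)$. This forces $x\ge\alpha-o(1)$.

At the cost of a factor 2, we replace $w$ by $g$ in (4) and require $g$ to have sample mean $o(1)$ and variance $1+o(1)$. On the resulting set the density of $h$ is $(2\pi ev)^{-N/2}e^{o(N)}$. For any real $\mu$ and $s,k>0$, the volume of the set is at most
$$\left[e^{\frac{v+(a-\mu)^2}{2s^2}+o(1)}\int e^{-\frac{(h-\mu)^2}{2s^2}-kh_-^2}\,dh\right]^N .$$
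Let $k\to\infty$ after $N\to\infty$. The parameters $(\mu,s)$ of the truncated Gaussian with mean $a$ and variance $v$ give (8) as an upper bound. The choice $\mu=0$, $s^2=a^2+v$ gives the bound $\frac12[\ln(1+\kappa^2)-K]$ for every $\kappa\ge0$. These bounds are locally uniform in $x$, and $K\to\infty$ as $x\to1$, so a finite cover controls the total count.

*Lower bound.* By a *profile* we mean a symmetric law $\nu$ of a real variable $y$, of finite entropy, such that $|y|$ has mean $a$ and variance $v$ for some $x$. This condition is equivalent to
$$\langle y^2\rangle+(2\alpha-1)\langle|y|\rangle=\alpha(1-\alpha). \tag{9}$$
Suppose $\nu$ is supported in $2\varepsilon\le|y|\le1/(2\varepsilon)$. Let $\mathcal G$ be the set of states with $\varepsilon\le h_i\le1/\varepsilon$ for all $i$ whose fields $y_i$ have empirical law in a small weak neighborhood of $\nu$. Then
$$\overline{|\mathcal G|}\ge e^{N(\Sigma(\nu)-o(1))},\qquad \Sigma(\nu)=\mathrm{Ent}(y)-\tfrac12\ln(2\pi ev)-\tfrac12K . \tag{10}$$
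To see this, take $\sigma$ uniformly at random. Require all $a+\sqrt v g_i$ to lie in the support of $|y|$, and the $\sigma_i(a+\sqrt vg_i)$ to have empirical law near $\nu$. By Sanov's theorem the rate of this event is $\ln2+\frac12\ln(2\pi ev)-\mathrm{Ent}(y)$. On it, $w$ is close to $g$ in every coordinate, which proves (10).

Given $p=P\sigma$, the matrix $P-pp^T/|p|^2$ is a uniform projection of rank $M-1$ in $\{\sigma,p\}^\perp$. If $\sigma\in\mathcal G$, then $p_i^2/|p|^2=O(1/N)$. Beta tail bounds give $\max_iP_{ii}\le\alpha+\varepsilon$ with conditional probability tending to one. Thus (10) also holds for the metastable members of $\mathcal G$.

Let $\nu_x$ be the profile for which $|y|$ is a truncated Gaussian. Define $\nu_{x,n}$ by conditioning it on $1/n\le|y|\le n$ and rescaling $y$ to restore (9). Then $\Sigma(\nu_{x,n})\to\Sigma(\nu_x)=S(\alpha,x)$, and (8) follows.

*The maximum over $x$.* Put
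$$\Theta=\frac{x(1-\alpha)}{\alpha(1-x)},\qquad \theta=\frac{\Theta-1}{\Theta+1}=\frac a{x+\alpha-2\alpha x}.$$
The last denominator equals both $2v+a(2x-1)$ and $v+a^2+\alpha(1-\alpha)$. The variable $\kappa$ increases with $x$, and $dK/d\ln\kappa=2a\theta$.

The bound $\frac12[\ln(1+\kappa^2)-K]$ has derivative $a^2/(v+a^2)-a\theta>0$ in $\ln\kappa$, and it equals $S$ at $t=0$. So the maximum lies at $t>0$. There $dS/d\ln\kappa=u-a\theta$, which decreases strictly from a positive to a negative value. There is therefore a unique maximizer $x^*$, determined by
$$u=a\theta . \tag{11}$$
Solving (11) gives the annealed entropy and its energy $E^*=\frac12-x^*$ in terms of $t>0$. With $x=x^*$,
$$\frac{2x-1}{\sqrt{x(1-x)}}=\frac\kappa u-\frac2\kappa,\qquad \alpha=x-\kappa\sqrt{x(1-x)},\qquad S^*=\ln2+f-\tfrac12K . \tag{12}$$
These equations imply
$$\alpha(1-\alpha)=\frac{tv}m,\qquad 1-\alpha-u=(1-2u)(1-x)+2\theta v,\qquad u<a<1-\alpha. \tag{13}$$
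Every $t>0$ thus gives an $\alpha\in(0,1)$, and every $\alpha$ comes from exactly one $t$. Since $\alpha\to0$ as $t\to0$, this continuous bijection is increasing. Each row of Table 1 is therefore monotone in $t$.

| $t$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $m$ | 0.7979 | 0.6458 | 0.5092 | 0.3894 | 0.2876 |
| $u$ | 0.6366 | 0.5786 | 0.5138 | 0.4437 | 0.3703 |
| $1+\kappa^2$ | 2.7519 | 2.9043 | 3.0947 | 3.3334 | 3.6329 |
| $x^*$ | 0.6366 | 0.7119 | 0.7915 | 0.8648 | 0.9221 |
| $v$ | 0.2313 | 0.2051 | 0.1650 | 0.1169 | 0.0719 |
| $\alpha$ | 0 | 0.0870 | 0.2035 | 0.3425 | 0.4871 |
| $\Delta$ | 0 | 0.0016 | 0.0073 | 0.0187 | 0.0372 |

*Table 1. The formulas above, evaluated from standard values of $\varphi$ and $\Phi$.*

Jensen's inequality gives $K<\ln(1+\kappa^2)$. Evaluating (8) at $t=0$ then shows that $S^*>0$. Differentiating (8) in $\alpha$ at $x^*$ gives
$$\frac{dS^*}{d\alpha}=\operatorname{artanh}\theta-\theta>0 .$$
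At $t=1$ one has $S^*=0.280$. At $\alpha=\frac12$ one recovers the known value $0.285$ [6, 7].

*Small $\alpha$.* Uniformly for $x$ near $2/\pi$ we have $t=O(|x-2/\pi|+\alpha)$, and $\Delta=O(t^2)$ by (7). Since $1+\kappa^2=(1-2\alpha+\alpha^2/x)/(1-x)$, equation (8) becomes
$$S(\alpha,x)=\frac\alpha2\left[\ln\frac x{(1-x)\alpha}-1\right]+O\left(\alpha^2+(x-2/\pi)^2\right). \tag{14}$$
At the maximum, (13) gives $t=O(\alpha)$, and so $x^*=2/\pi+O(\alpha)$. Therefore
$$S^*(\alpha)=\frac\alpha2\left[\ln\frac2{(\pi-2)\alpha}-1\right]+O(\alpha^2). \tag{15}$$
This exceeds Gardner's expansion $\frac\alpha2[\ln\frac2{\pi\alpha}-1]$ for the Hopfield model [3] by $\frac\alpha2\ln\frac\pi{\pi-2}$.

## 3. Pairs of Metastable States

Let $\pi$ be a joint law of $(y,y')$ with both marginals equal to a profile $\nu$. Put $\sigma=\operatorname{sign}y$, $p=y+\alpha\sigma$ and $q=\sigma-p$, and likewise with primes. The variables $p$ and $q$ stand for entries of $P\sigma$ and $(1-P)\sigma$. They satisfy $\langle p^2\rangle=x$, $\langle q^2\rangle=1-x$ and $\langle pq\rangle=0$.

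Only laws with $\langle pq'\rangle=\langle qp'\rangle=0$ can arise from pairs of states, and we consider only these. Define
$$r_+=\frac{\langle pp'\rangle}x,\qquad r_-=\frac{\langle qq'\rangle}{1-x},\qquad A=1-r_+^2,\qquad B=1-r_-^2 .$$
Let $I$ be the mutual information of $y$ and $y'$. When $AB>0$, set
$$D(\pi)=I+\frac{1-\alpha}2\ln A+\frac\alpha2\ln B . \tag{16}$$

*The second moment.* Let $\nu$ and $\mathcal G$ be as in (10), with $2\Sigma(\nu)>S^*$. We claim that
$$D(\pi)\ge0\ \text{ for all }\pi\text{ with }AB>0\quad\Longrightarrow\quad\overline{|\mathcal G|^2}\le e^{N(2\Sigma(\nu)+o(1))}. \tag{17}$$
By compactness it suffices to count the pairs whose empirical law is near one fixed $\pi$. Let $Q,X,Y$ be the $2\times2$ second moment matrices of $(\sigma,\sigma')$, $(p,p')$ and $(q,q')$, so that $Q=X+Y$. If $\det Q=0$, the two states agree up to sign on all but $o(N)$ sites. Such pairs contribute at most $e^{N(S^*+o(1))}$.

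Otherwise, the compression $T$ of $P$ to the plane of the two states has the matrix Beta density [15], proportional to $(\det T)^{(M-3)/2}\det(1-T)^{(N-M-3)/2}$. This contributes the exponent
$$\frac\alpha2\ln\frac{\det X}{\alpha^2\det Q}+\frac{1-\alpha}2\ln\frac{\det Y}{(1-\alpha)^2\det Q},$$
which is $-\infty$ if $AB=0$.

Given $T$, the components of $P\sigma$ and $P\sigma'$ orthogonal to that plane are a linear image of a uniform orthogonal 2-frame. Their Gram matrix, divided by $N$, has determinant $\det X\det Y/\det Q$. As in Section 2, we replace the frame by two Gaussian vectors at the cost of a factor 2. Sanov's upper bound for the spins and these vectors, together with the $4^N$ choices of spins, contributes
$$\mathrm{Ent}(y,y')-\ln(2\pi e)-\tfrac12\ln\frac{\det X\det Y}{\det Q}.$$
Since $\det X=x^2A$ and $\det Y=(1-x)^2B$, the two exponents add up to $2\Sigma(\nu)-D(\pi)$. This proves (17).

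The heart of the argument is the following inequality. **For every $\alpha\in(0,1)$, the profile $\nu_{x^*}$ satisfies**
$$D(\pi)>0\quad\text{unless }r_+=r_-=0. \tag{18}$$
Until its proof is complete, all quantities of Section 2 are evaluated at $x^*$.

*Two bounds on $D$.* Write $\delta=-f(\kappa)$, which is at most $0.187$ by its value at $t=0$. Set
$$z=xr_+^2+(1-x)r_-^2>0,\qquad \ell=\ln\frac BA,\qquad \gamma=\ln\frac{1-z}A=\ln\left(x+(1-x)e^\ell\right).$$
Jensen's inequality and Hoeffding's lemma give
$$0\le\gamma-(1-x)\ell\le\ell^2/8. \tag{19}$$
We also use
$$L(z)=-\tfrac12\ln(1-z),\qquad \beta(z)=\sum_{j\ge1}\frac{z^j}{2j(2j-1)}\ge\frac z2+\frac{z^2}{12}.$$
Here $\ln2-\beta(z)$ is the entropy of a spin of mean $\sqrt z$.

Since $\sigma'$ and $h'=|y'|$ are independent,
$$I=I(\sigma';y)+\mathrm{Ent}(h')-\mathrm{Ent}(h'\mid\sigma',y).$$
The $L^2$ projection of $\sigma'$ on $p,q$ has variance $z$. As $\beta$ is convex and increasing, $I(\sigma';y)\ge\beta(z)$.

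Next let $\hat y$ be the projection of $y'$ on $p,q,\sigma'$, and put $Z=\sigma'\hat y$. After projecting out $p$ and $q$, the pair $(p',q')$ has covariance $\mathrm{diag}(xA,(1-x)B)$. Using $\sigma'=p'+q'$ and $y'=(1-\alpha)p'-\alpha q'$, we find
$$\langle Z\rangle=a,\qquad\langle(h'-Z)^2\rangle=\tilde v:=\frac{vAB}{1-z}\le v .$$

Let $(\mu,s)$ be the center and width of the truncated Gaussian of mean $a$ and variance $\tilde v$. Compare the conditional law of $h'$ with the truncated Gaussian of center $\mu+Z-a$ and width $s$. This gives
$$\mathrm{Ent}(h'\mid\sigma',y)\le\frac{\tilde v+(a-\mu)^2}{2s^2}+\ln(s\sqrt{2\pi})+\Big\langle\ln\Phi\Big(\frac{\mu+Z-a}s\Big)\Big\rangle .$$
By concavity of $\ln\Phi$, the right side is at most $\frac12\ln(2\pi e\tilde v)+f(a/\sqrt{\tilde v})$.

The difference $f(a/\sqrt{\tilde v})-f(\kappa)$ is at most $\delta$. By (7) it is also at most $\frac u2\ln(v/\tilde v)$. Since $\ln(v/\tilde v)=2L(z)+2\gamma-\ell$, we obtain
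$$D\ge\beta(z)-\delta+\Lambda,\qquad\Lambda=\tfrac12[\gamma-(1-\alpha)\ell], \tag{20}$$
$$D\ge\beta(z)-uL(z)+\tfrac12\left[(1-2u)\gamma-(1-\alpha-u)\ell\right]. \tag{21}$$
The minimum of $\Lambda$ over $\ell$ is $-K/2$, so (20) implies
$$D\ge\beta(z)-\ln2+S^*. \tag{22}$$
Bound (20) needs only $\mathrm{Ent}(h'\mid\sigma',y)\le\frac12\ln(2\pi e\tilde v)$. Hence (20) and (22) hold for any profile, with $\delta=\frac12\ln(2\pi ev)-\mathrm{Ent}(|y|)$ and with $\Sigma(\nu)$ in place of $S^*$.

*The case $\ell\le0$.* Here $(1-x)\ell\le\gamma\le0$, so $\Lambda\ge0$. The bracket in (21) is linear in $\gamma$, and by (13) it is nonnegative at both ends of this range. For $z\ge0.4$, (20) gives $D\ge0.2-0.187>0$. For $z\le0.4$ we have $uL(z)\le0.41z$, and (21) gives $D>0$.

*The case $\ell>0$, $t\ge1$.* Now $\alpha\ge0.487>u$ and $S^*>0.279$. For $z\ge\frac34$ we have $\beta(z)>0.42$, and (22) gives $D>0$. For $z\le\frac34$, note that $\gamma\ge0$, and that $B\le1$ implies $\ell\le\gamma+2L(z)$. Hence (21) gives
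$$D\ge\beta(z)-(1-\alpha)L(z)\ge z\,(0.5-0.513\times0.925)>0 .$$

*The case $\ell>0$, $t<1$.* Here we use the fact that $y$ is nearly Gaussian. Define
$$\omega=\frac{(1-\alpha)^2x}{\langle y^2\rangle},\qquad\rho=\omega r_+^2+(1-\omega)r_-^2,\qquad W(\ell)=\alpha\ell-\ln\left(\omega+(1-\omega)e^\ell\right).$$
Then $D=I-L(\rho)+\frac12W(\ell)$, and
$$1-\omega=\frac{\alpha^2}{x(1+\kappa^2)}=\frac\alpha{(1-\alpha)\Theta+\alpha}. \tag{23}$$
Projection on $p,q$ explains a fraction $\rho$ of the variance of $y'$. Also $\mathrm{Ent}(y)=\frac12\ln(2\pi e\langle y^2\rangle)-\Delta$. The Gaussian bound on $\mathrm{Ent}(y'\mid y)$ therefore gives
$$I\ge L(\rho)-\Delta . \tag{24}$$

For small $\rho$ we need an error that vanishes with $\rho$. By (6), $\mu_2=1+tb$ and $\mu_{2j+2}\le(2j+1)\mu_2\mu_{2j}$. Consequently $\langle e^{sy}\rangle\le e^{s^2\langle y^2\rangle/2}$ for all $s$. Again by (6),
$$\frac{\mathrm{Var}(y^2)}{2\langle y^2\rangle^2}=1-\frac t2\,\frac{m+2t\kappa^2/(1+\kappa^2)}{1+tm+t^2}\ \ge\ k:=1-\frac t2 .$$
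The inequality follows from $m\le0.8$, $\kappa^2/(1+\kappa^2)\le0.725$ and $t^2-0.65t+0.2>0$.

Rescale $y$ to unit variance and tilt its law by $e^{-\tau y^2/2}$, with $\tau\ge0$. The tilted law belongs to the same family with a smaller $t$, so both properties persist. Its variance $V(\tau)$ decreases from 1 to 0 and obeys $V'\le-kV^2$.

We apply the variational formula for relative entropy to the law of $y'$ given $y$. The test function is $sy'-\tau y'^2/2$, with $s=\langle y'\mid y\rangle/V(\tau)$. Averaging over $y$ gives
$$I\ge\frac\rho{2V}-\frac12\int_0^\tau(1-V(\tau'))\,d\tau'\ge\frac\rho{2V}-\frac1{2k}\Big(\frac1V-1+\ln V\Big).$$
Choose $\tau$ so that $V=1-k\rho$. Then
$$I\ge\frac{L(k\rho)}k\ge L(\rho)-\frac t2\Psi(\rho),\qquad\Psi(\rho)=\sum_{j\ge2}\frac{j-1}{2j}\rho^j=\frac{\rho}{2(1-\rho)}-L(\rho). \tag{25}$$

Suppose now that $D\le0$. By (24) and (25),
$$W(\ell)\le2\Delta,\qquad W(\ell)\le t\,\Psi(\rho). \tag{26}$$
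We use three consequences of Table 1. Each follows from monotonicity on the four intervals of length $\frac14$.

* $1-\omega\le0.17\alpha$, by the first equality in (23).
* $\alpha\ge t/4$. This follows from $\alpha\ge tv/m$ for $t\le\frac12$, and directly from the table for $t\ge\frac12$.
* $2\Delta/\alpha$ is at most $0.08$, $0.17$ and $0.22$ on $(0,\frac14]$, $[\frac14,\frac12]$ and $[\frac12,1)$ respectively. On the first interval we use (7), which gives $2\Delta\le0.075t^2$.

Pointwise, $(\sigma\pm\sigma')(y\pm y')\ge0$. Averaging gives $(1\pm r_-)/(1\pm r_+)\le\Theta$. One of these two ratios is at most 1, so $\ell\le\ln\Theta$. By (23), $\Theta>5.8$ and
$$W(\ln\Theta)\ge\alpha\ln\Theta+\ln(1-\alpha)\ge0.36\alpha .$$
For $0<\ell\le0.3$ we have $W(\ell)\ge\alpha\ell-0.17\alpha(e^\ell-1)\ge0.8\alpha\ell$. The concave function $W$ therefore exceeds $2\Delta$ throughout $[0.3,\ln\Theta]$. The first part of (26) then gives $\ell\le\ell_0$, with $\ell_0$ as in Table 2.

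| $t$ | $u_0$ | $\ell_0$ | $\lambda$ | $G(1/4)\ge$ | $G(5/8)\ge$ | $c_0$ |
|---|---|---|---|---|---|---|
| $(0,1/4]$ | 0.637 | 0.100 | 0.234 | 0.0385 | 0.032 | 1.90 |
| $[1/4,1/2]$ | 0.579 | 0.215 | 0.208 | 0.0469 | 0.061 | 1.43 |
| $[1/2,1)$ | 0.514 | 0.275 | 0.166 | 0.0562 | 0.092 | 1.00 |

*Table 2. In each row $u_0\ge u$, $\ G(z)=z/2+z^2/12-u_0L(z)$, $\ \lambda\ge v+(2u_0-1)\ell_0/16$, and $c_0\ge\lambda/(4G(1/4))+1-x+\ell_0/8$.*

By (19), $\Lambda\ge-a\ell/2\ge-0.15$. So (20) gives $\beta(z)\le0.337$, whence $z<\frac58$. From (13), (19) and (21) we get $G(z)\le\lambda\ell$.

The function $G$ is concave and vanishes at 0. It exceeds $\lambda\ell_0$ at both $\frac14$ and $\frac58$. Hence $z<\frac14$ and $z\le\lambda\ell/(4G(1/4))$. It follows that
$$\rho\le1-A=1-(1-z)e^{-\gamma}\le z+\gamma\le c_0\ell\le0.31 .$$
In this range $\Psi(\rho)\le0.41\rho^2$. The second part of (26) now gives $0.8\alpha\ell\le1.64\,\alpha c_0^2\ell^2$, so $c_0^2\ell>0.48$. But $c_0^2\ell_0\le0.44$ in every row. This contradiction completes the proof of (18).

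*Nearby profiles.* We deduce that the hypothesis of (17) holds for $\nu_{x,n}$ whenever $x$ is close enough to $x^*$ and $n$ is large enough. If not, there are laws $\pi_j$ with $D(\pi_j)<0$ and marginals $\nu_{x_j,n_j}$, where $x_j\to x^*$ and $n_j\to\infty$. These marginals have uniformly Gaussian tails and converge to $\nu_{x^*}$, together with their entropies. Along a subsequence $\pi_j$ converges weakly, and $r=(r_+,r_-)$ converges with it. There are four possibilities.

* If $A,B\to0$, then $z\to1$, and (22) gives $\liminf D\ge S^*>0$.
* If exactly one of $A,B$ tends to 0, then $|\ell|\to\infty$, so $\Lambda\to\infty$ in (20).
* If the limit has $AB>0$ and $r\ne0$, then (18) and the lower semicontinuity of mutual information give $\liminf D>0$.
* If $r\to0$, we use the test function $r_+pp'/x+r_-qq'/(1-x)$ in the variational formula for $I$. It gives $I\ge\frac12|r|^2-O(|r|^3)$, uniformly in $j$. Hence $D\ge\frac12[\alpha r_+^2+(1-\alpha)r_-^2]-O(|r|^3)\ge0$ for large $j$.

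Each possibility contradicts $D(\pi_j)<0$.

## 4. Typical Number of Metastable States

The second moment gives only a probability $e^{-o(N)}$ of finding many states. We raise it by concentration, an idea due to Frieze [12] and applied to local optima in [10]. Concentration produces states that are only approximately stable. We repair them using the fact that a state with a gap lies in an energy well, as is known for the SK model [13].

Fix $\nu=\nu_{x,n}$, with $x$ close to $x^*$ and $n$ large. Then $2\Sigma(\nu)>S^*$ and (17) applies. Let $\varepsilon$ be the gap in the definition of $\mathcal G$.

Choose $\zeta>0$ small and put $k=\lfloor\zeta N\rfloor$. Beta tail bounds and a union bound over $2^k\binom Nk$ vectors show that, with probability $1-e^{-cN}$,
$$s\cdot(P-\alpha)s\le\varepsilon k/2\quad\text{for all }s\in\{0,\pm1\}^N\text{ with }|s|^2=k. \tag{27}$$

Next take $\xi>0$ much smaller than $\varepsilon^2\zeta$, and choose the neighborhood defining $\mathcal G$ small enough. By (10), (17) and the Paley–Zygmund inequality, $|\mathcal G|\ge e^{N(\Sigma(\nu)-\xi)}$ with probability at least $e^{-\xi N}$. Apply (3) to the distance from this event. With probability $1-e^{-cN}$, there is then a projection $\tilde P$ such that
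$$\|P-\tilde P\|\le C\sqrt\xi,\qquad|\mathcal G(\tilde P)|\ge e^{N(\Sigma(\nu)-\xi)},$$
where $C$ is an absolute constant.

Take $\sigma\in\mathcal G(\tilde P)$, and let $s$ be its restriction to any $k$ sites. For the Hamiltonian built from $P$, (27) gives
$$H(\sigma-2s)-H(\sigma)=4s\cdot(P-\alpha)\sigma-4s\cdot(P-\alpha)s\ge2\varepsilon k-4C\sqrt{\xi Nk}>0 .$$
A sequence of single flips that starts at $\sigma$ and lowers the energy can therefore never reach Hamming distance $k$. It ends at a metastable state of $P$ within that distance.

Each endpoint comes from at most $\sum_{j\le k}\binom Nj=e^{N\,O(\zeta\ln(1/\zeta))}$ starting points. Changing the projection and descending alter $x(\sigma)$ by $O(\sqrt\xi+\sqrt\zeta)$. Taking $n$ large and then $\zeta$ and $\xi$ small, we obtain for any $\epsilon,\eta>0$ that
$$N_{MS}(x,\eta)\ge e^{N(S(\alpha,x)-\epsilon)}$$
with probability $1-e^{-cN}$.

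Section 2 and Markov's inequality give the matching upper bounds. The choice $x=x^*$ proves (2). More generally, **for every $\alpha$ there is an open interval of values $x$ around $x^*$ on which**
$$\mathrm{Prob}\left(\left|N^{-1}\ln N_{MS}(x,\eta)-S(\alpha,x)\right|>\epsilon\right)\le e^{-cN} \tag{28}$$
for every $\epsilon>0$, all sufficiently small $\eta$, and large $N$.

*Higher energies.* The agreement in (28) need not extend to all $E>E^*$. If $\sigma$ is metastable and $p=P\sigma$, then $\sigma_ip_i\ge P_{ii}\ge0$. Hence $\|p\|_1=\sigma\cdot p=|p|^2$, which gives
$$\sqrt{x(\sigma)}=\frac{\|p\|_1}{\sqrt N\,|p|}.$$
We bound this ratio by the standard Gaussian proof of Dvoretzky's theorem for $\ell_1$ [16].

Write the range of $P$ as that of an $N\times M$ standard Gaussian matrix $\Gamma$. Consider the supremum over unit vectors $e$ of $|\,\|\Gamma e\|_1/N-\sqrt{2/\pi}\,|$. By symmetrization and contraction its mean is at most $4\sqrt{M/N}$, and it is $N^{-1/2}$-Lipschitz in $\Gamma$. With probability $1-e^{-cN}$ it is therefore at most $5\sqrt\alpha$. With the same probability the singular values of $\Gamma/\sqrt N$ are within $2\sqrt\alpha$ of 1. For small $\alpha$, every metastable state then satisfies
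$$|x(\sigma)-2/\pi|\le C_1\sqrt\alpha ,$$
where $C_1$ is an absolute constant.

On the other hand, (14) gives $S(\alpha,x)\ge\frac\alpha4\ln\frac1\alpha$ whenever $|x-2/\pi|\le c_1\sqrt{\alpha\ln(1/\alpha)}$, for an absolute constant $c_1>0$. For all sufficiently small $\alpha$ the range
$$C_1\sqrt\alpha<|x-2/\pi|<c_1\sqrt{\alpha\ln(1/\alpha)}$$
is nonempty. **In this range the annealed entropy is positive, but with probability $1-e^{-cN}$ there are no metastable states.** Since $x^*=2/\pi+O(\alpha)$, the range contains energies above $E^*$ as well as below it.

## 5. Conclusions

For every $\alpha\in(0,1)$, a typical sample of the generalized ROM has $e^{NS^*(\alpha)+o(N)}$ metastable states, with $S^*$ given by (12). All but an exponentially small fraction of them have energy per spin close to $E^*$. This proves the self-averaging suggested by the enumerations of [1], and includes the original ROM as the case $\alpha=\frac12$. The entropy increases strictly with $\alpha$, and (15) gives its behavior as $\alpha\to0$.

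At fixed energy the quenched and annealed entropies agree near $E^*$. The expectation that they agree at all higher energies is false for small $\alpha$, because a subspace of low dimension contains only vectors with nearly Gaussian entries. We have not located the ends of the interval of agreement, nor treated spectra with more than two eigenvalues.
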